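\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\O}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Hrel}{\mathcal H}
\newcommand{\Lop}{\mathcal L}
\newcommand{\mbfM}{\mathbf M}
\newcommand{\jv}{\langle v\rangle}

\title{On modified Patankar schemes for the Landau--Coulomb equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modified Patankar schemes of \cite{BDM,KM} obtain positivity and conservation of mass from linear systems, whatever the time step. We apply their weighting to the homogeneous Landau equation with Coulomb interaction in three velocity dimensions. The resulting schemes solve only tridiagonal linear systems. For every time step they are positive, conserve mass, momentum and energy, and dissipate the Boltzmann entropy, and their positive steady states are exactly the Maxwellians. We also prove error estimates on arbitrary finite time intervals, for smooth data that need not be close to equilibrium and for time steps far beyond the parabolic limit. One of the schemes has error $\O(\Delta t^2+h^{2-\varepsilon})$.
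\end{abstract}

\section{Introduction}
We study the Landau equation with Coulomb interaction,
\begin{equation}\label{eq:landau}
\partial_tF=Q(F,F),\qquad Q(G,F)=\nabla\cdot\bigl((A*G)\nabla F-F\,(A*\nabla G)\bigr),\qquad
A(z)=\frac1{4|z|}\Bigl(I-\frac{zz^T}{|z|^2}\Bigr).
\end{equation}
Here $F(t,v)\ge0$ is the density of the particles of a plasma with velocity $v\in\R^3$, and the factor $1/4$ fixes the unit of time. Solutions remain positive, conserve mass, momentum and energy, and decrease the entropy $\int F\log F$.

On a finite grid $\Omega\subset h\Z^3$ we write $[\psi]=h^3\sum_{v\in\Omega}\psi(v)$ and ask for the same properties.
\begin{defn}\label{def:props}
A one-step method $f^n\mapsto f^{n+1}$ is called
\begin{itemize}
\item \textit{unconditionally positive}, if $f^{n+1}>0$,
\item \textit{unconditionally conservative}, if $[\psi f^{n+1}]=[\psi f^n]$ for $\psi=1,v_1,v_2,v_3,|v|^2$,
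\item \textit{unconditionally entropic}, if $[f^{n+1}\log f^{n+1}]\le[f^n\log f^n]$,
\end{itemize}
in each case for all $f^n>0$ and all $\Delta t>0$.
\end{defn}

Conservative and entropic discretizations in velocity go back to \cite{DL}. With explicit time stepping they are subject to a restriction of parabolic type, $\Delta t\lesssim h^2$, see \cite{BC}. The implicit schemes of \cite{LM} allow large steps with linear solvers, but do not guarantee positivity for all step sizes. The methods of \cite{TCSM,KH} require nonlinear solves. The particle methods of \cite{CHWW,Hir} dissipate a regularized entropy, and their fully discrete structure-preserving versions are nonlinearly implicit. Error estimates for the Coulomb case have been obtained in \cite{FGH} for spectral methods in the spirit of \cite{PRT}, which are neither positive nor entropic.

To our knowledge, the following problem has remained open. \emph{Is there a scheme for \eqref{eq:landau} that solves only linear systems, has all three properties of Definition~\ref{def:props}, and provably converges with $\Delta t\gg h^2$?} We are also not aware of an error estimate for any positive, conservative and entropic scheme for \eqref{eq:landau}, even a nonlinear one.

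For a production-destruction system $y_i'=\sum_j(p_{ij}(y)-d_{ij}(y))$ with $p_{ij}=d_{ji}\ge0$, a part of this is achieved by the step
\begin{equation}\label{eq:MP}
y_i^{n+1}=y_i^n+\Delta t\sum_j\Bigl(p_{ij}(y^n)\frac{y_j^{n+1}}{\sigma_j}-d_{ij}(y^n)\frac{y_i^{n+1}}{\sigma_i}\Bigr),\qquad\sigma_i>0.
\end{equation}
Every transfer is weighted with the unknown value of its donor, which leads to an M-matrix with unit column sums. The weighting is due to Burchard, Deleersnijder and Meister \cite{BDM}, building on \cite{Pat}. Its general form and its order conditions were given by Kopecz and Meister \cite{KM}, and later developments include \cite{OT,IRS}. In general it conserves the total mass only and destroys other linear invariants \cite{BBKS,BIM}. This seems to exclude collision operators.

In this paper we solve the problem above by means of \eqref{eq:MP}. The operator $Q$ is an average over directions, and the collisions belonging to one direction merely exchange the velocity components along it. We show that a Patankar step for one direction leaves its own matrix unchanged. The linear step therefore coincides with the nonlinear implicit Euler step, and inherits all invariants and the entropy inequality.

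Several ingredients are known. The directional form of $Q$ is classical in plasma theory \cite{Len}. For the Boltzmann operator, Radon transforms were used in \cite{BR} and sums over lattice directions in \cite{MPR}, in both cases for fast evaluation. Relative entropy and bounds on logarithmic derivatives were used for weak-strong stability of the continuous Landau equation in \cite{Tab}. What we add is the invariance of the Patankar matrix, a discrete stability estimate for each single direction, and the resulting convergence theory.

Section~\ref{sec:schemes} defines the schemes and proves their unconditional properties. Section~\ref{sec:order} gives conditions on the parameters that imply an error estimate, and constructs schemes which satisfy them.

\section{Modified Patankar--Landau schemes}\label{sec:schemes}
Let $\mu$ be the uniform probability measure on the sphere $S^2$. For $\omega\in S^2$ we set $\partial_\omega=\omega\cdot\nabla$ and
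\[
R_\omega G(v)=\int_{\omega^\perp}G(v+z)\,dz,\qquad
Q_\omega(G,F)=R_\omega G\;\partial_\omega^2F-F\,R_\omega\partial_\omega^2G .
\]

\begin{lem}\label{lem:radon}
For Schwartz functions $F,G$ we have $Q(G,F)=\int Q_\omega(G,F)\,d\mu(\omega)$.
\end{lem}
\begin{proof}
We use polar coordinates $z=r\nu$ in $\omega^\perp$. The uniform measure on orthonormal pairs $(\omega,\nu)$ is symmetric, and the mean of $\omega\omega^T$ over $\omega\perp\nu$ is $\frac12(I-\nu\nu^T)$. Hence
\[
\int\omega\omega^TR_\omega G(v)\,d\mu(\omega)=\pi\int\!\!\int_0^\infty(I-\nu\nu^T)G(v+r\nu)\,r\,dr\,d\mu(\nu)=(A*G)(v).
\]
Thus $Q(G,F)=\int\partial_\omega(R_\omega G\,\partial_\omega F-F\,R_\omega\partial_\omega G)\,d\mu$. As $\partial_\omega$ commutes with $R_\omega$, the mixed terms cancel.
\end{proof}

Let $\Omega=h\Z^3\cap[-L,L]^3$ with $L/h\in\mathbb N$. A \textit{direction} is a vector $e\in\Z^3$ whose entries have greatest common divisor one. Whenever $e$ is fixed we write $\omega=e/|e|$ and $\ell=h|e|$. The collisions in direction $e$ are confined to a cylinder
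\begin{equation}\label{eq:cyl}
\Omega_e=\{v\in h\Z^3:\ |\omega\cdot v|\le L_e,\ \ v-(\omega\cdot v)\omega\in B_e\}\subset\Omega .
\end{equation}
We take $L_e=L/2$ and let $B_e\subset\omega^\perp$ be the closed disc of radius $L/2$, except for the five directions in
$\E_0=\{e_1,e_2,e_3,e_1+e_2,e_1+e_3\}$, where $e_i$ are the unit vectors. For these we use the larger sets $\Omega_{e_i}=\Omega$ and $\Omega_{e_1+e_i}=\{v\in\Omega:|v_1|+|v_i|\le L\}$, which are also of the form \eqref{eq:cyl}.

The non-empty sets $\Omega_e^s=\{v\in\Omega_e:\omega\cdot v=s\}$ are called \textit{sections}. Two sections are \textit{adjacent}, $s\sim s'$, if $s'=s\pm\ell$. By \eqref{eq:cyl}, the translation by $\pm he$ maps one bijectively onto the other. We write $v\sim v'$ if $v,v'\in\Omega_e$ and $v'=v\pm he$. The discrete counterpart of $R_\omega$ is
\[
[\psi]_s=h^2|e|\sum_{v\in\Omega_e^s}\psi(v),
\]
so that $[\psi]=\frac h{|e|}\sum_s[\psi]_s$ if $\psi$ vanishes outside $\Omega_e$. We call $g(s)=[f]_s$ the \textit{marginal} of $f$.

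For $v\sim v'$ in the sections $s,s'$ we define the destruction and production rates
\[
d_{vv'}(f)=p_{v'v}(f)=\ell^{-2}g(s')f(v).
\]
With $\Delta_e\psi(v)=\ell^{-2}\sum_{v'\sim v}(\psi(v')-\psi(v))$, they give the following discretization of $Q_\omega$:
\begin{equation}\label{eq:Qe}
Q^h_e(f)(v)=\sum_{v'\sim v}\bigl(p_{vv'}(f)-d_{vv'}(f)\bigr)=g(s)\,\Delta_ef(v)-f(v)\,[\Delta_ef]_s,\qquad v\in\Omega_e^s .
\end{equation}
Outside $\Omega_e$ we set $Q_e^h(f)=0$.

\begin{defn}\label{def:MPL}
For $f>0$ and $k\ge0$, the \textit{Patankar substep} $f^+=S_e^kf$ is given by
\begin{equation}\label{eq:sub}
f^+(v)=f(v)+k\sum_{v'\sim v}\Bigl(p_{vv'}(f)\frac{f^+(v')}{f(v')}-d_{vv'}(f)\frac{f^+(v)}{f(v)}\Bigr),\qquad v\in\Omega .
\end{equation}
Let $\E=\{e^1,\dots,e^J\}\supset\E_0$ be a set of directions with weights $w_e>0$ of sum one, and let $m\in\mathbb N$. Put $k_e=w_e\Delta t/(2m)$ and $\Phi_e=(S_e^{k_e})^m$. The method
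\[
f^{n+1}=\Phi_{e^1}\circ\dots\circ\Phi_{e^J}\circ\Phi_{e^J}\circ\dots\circ\Phi_{e^1}(f^n)
\]
is called a \textit{modified Patankar--Landau} (MPL) scheme.
\end{defn}

\begin{rem}
The substep is \eqref{eq:MP} with $\sigma=f$, and the symmetric ordering is that of Strang \cite{Str}. The system \eqref{eq:sub} decouples along the grid lines parallel to $e$. On each line in $\Omega_e$ it reads $\mbfM f^+=f$, with the tridiagonal matrix
\begin{equation}\label{eq:M}
m_{ss}=1+k\ell^{-2}\sum_{s'\sim s}g(s'),\qquad m_{ss'}=-k\ell^{-2}g(s)\quad(s'\sim s).
\end{equation}
A substep thus costs $\O(|\Omega|)$ operations, including the computation of $g$.
\end{rem}

The first of the next two lemmas is the argument of \cite{BDM,KM}. The second is specific to the present rates.

\begin{lem}\label{lem:pos}
For $f>0$ and $k\ge0$ the system \eqref{eq:sub} has a unique solution, and $f^+>0$.
\end{lem}
\begin{proof}
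The matrix \eqref{eq:M} has non-positive off-diagonal entries and column sums equal to one. So $\mbfM^T$ is a strictly diagonally dominant M-matrix, and $\mbfM^{-1}\ge0$. No row of $\mbfM^{-1}$ vanishes, hence $f^+>0$.
\end{proof}

\begin{lem}\label{lem:marg}
The functions $f$ and $f^+=S_e^kf$ have the same sum over every line parallel to $e$ and over every section. Moreover,
\begin{equation}\label{eq:BE}
f^+=f+k\,Q_e^h(f^+).
\end{equation}
\end{lem}
\begin{proof}
The line sums agree because the columns of $\mbfM$ sum to one. Consider a maximal chain of adjacent sections. Every line that meets the chain meets each of its sections once, and all these lines have the same matrix $\mbfM$. Summing $\mbfM f^+=f$ over them gives $\mbfM g^+=g$, where $g^+$ is the marginal of $f^+$. On the other hand, \eqref{eq:M} shows
\[
(\mbfM g)(s)=g(s)+k\ell^{-2}\sum_{s'\sim s}\bigl(g(s')g(s)-g(s)g(s')\bigr)=g(s).
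\]
Since $\mbfM$ is invertible, $g^+=g$. Therefore $d_{vv'}(f)f^+(v)/f(v)=d_{vv'}(f^+)$, which is \eqref{eq:BE}.
\end{proof}

In particular, the $m$ substeps in $\Phi_e$ share their matrices, and $\Phi_e$ acts on a line as $\mbfM^{-m}$.

From now on a prime denotes evaluation at $v+he$ or $s+\ell$, and $\sum_s'$ runs over all $s$ such that $s$ and $s+\ell$ are sections. Let $x=f/g$, so that $[x]_s=1$. The pair $(s,s+\ell)$ contributes $\ell^{-2}gg'(x'-x)$ to $Q_e^h(f)$ on the section $s$, and the negative of this on $s+\ell$. Hence, for every grid function $\psi$,
\begin{equation}\label{eq:sbp}
[Q_e^h(f)]_s=0,\qquad
\sum_s[Q_e^h(f)\psi]_s=-\ell^{-2}\sideset{}{'}\sum_s gg'\,[(x'-x)(\psi'-\psi)]_s .
\end{equation}

\begin{thm}\label{thm:structure}
Every MPL scheme is unconditionally positive, conservative and entropic. The entropy decreases strictly unless $f^n=\exp(\lambda_0+\lambda\cdot v+\lambda_4|v|^2)$ on $\Omega$ for some $\lambda_0,\lambda_4\in\R$ and $\lambda\in\R^3$. Each of these discrete Maxwellians is a steady state.
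\end{thm}
\begin{proof}
Positivity is Lemma~\ref{lem:pos}. Each of $1,v_i,|v|^2$ is the sum of a function of $\omega\cdot v$ and a function that is constant on lines parallel to $e$. So conservation follows from Lemma~\ref{lem:marg}. Convexity, \eqref{eq:BE} and \eqref{eq:sbp} give
\[
[f^+\log f^+]-[f\log f]\le k\,[Q_e^h(f^+)\log f^+]=-k\,\mathcal D_e(f^+),
\]
where
\[
\mathcal D_e(f)=\frac{h}{|e|\ell^2}\sideset{}{'}\sum_s gg'\,[(x'-x)(\log x'-\log x)]_s\ge0 .
\]

Suppose that the entropy is unchanged by a full step. Then each substep has $\mathcal D_e(f^+)=0$, hence $Q_e^h(f^+)=0$ and $f^+=f$. Consequently, for every $e\in\E$ the ratio $f^n(v+he)/f^n(v)$ depends only on the section of $v$, as long as $v,v+he\in\Omega_e$. The directions $e_1,e_2,e_3$ give
\[
\log f^n(hi,hj,hl)=\varphi_1(i)+\varphi_2(j)+\varphi_3(l).
\]
Now let $e=e_1+e_2$ and $|i|+|j|\le L/h-1$. The points $h(i,j-1,0)$ and $h(i-1,j,0)$ lie in the same section, and their translates by $he$ lie in $\Omega_e$. Equating the two ratios yields
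\[
\varphi_1(i+1)-2\varphi_1(i)+\varphi_1(i-1)=\varphi_2(j+1)-2\varphi_2(j)+\varphi_2(j-1).
\]
Taking $j=0$ and then $i=0$ shows that all second differences of $\varphi_1$ and $\varphi_2$ equal one constant. The direction $e_1+e_3$ extends this to $\varphi_3$. So $f^n$ is a discrete Maxwellian.

Conversely, a discrete Maxwellian is the product of a function of the section and a function of the line. Then $x'=x$, and $f^+=f$ solves \eqref{eq:sub}.
\end{proof}

The directions, their weights and the number $m$ are still free. They determine the accuracy.

\section{Order conditions for MPL schemes}\label{sec:order}
Let $\jv=(1+|v|^2)^{1/2}$. Throughout this section, $F\ge0$ is a solution of \eqref{eq:landau} on $[0,T]\times\R^3$ with bounded derivatives of all orders and with $F\le C\exp(-\beta|v|^2)$ for some $\beta>0$. We assume that its initial value satisfies
\begin{equation}\label{eq:data}
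F_0>0,\qquad|\partial^\alpha F_0|\le C_\alpha\jv^{N_\alpha}F_0\quad\text{for every multi-index }\alpha .
\end{equation}
The letters $C,N$ denote constants, independent of $h$, $\Delta t$, $m$ and $e$, which may change from line to line.

\begin{rem}
Condition \eqref{eq:data} holds, for instance, for every finite sum of Gaussians with arbitrary means and covariances. Guillen and Silvestre \cite{GS} proved that initial data bounded by a Maxwellian have a global solution, which is smooth and bounded by a Maxwellian at positive times. Together with parabolic regularity at $t=0$, this means that our assumptions restrict neither $T$ nor the distance of $F_0$ from equilibrium.
\end{rem}

We measure errors by the relative entropy $\Hrel(f|u)=[f\log(f/u)-f+u]$. We will use the elementary inequalities
\begin{gather}
f\log(f/u)-f+u\ge(\sqrt f-\sqrt u)^2,\label{eq:hell}\\
[\,|\psi|\,|f-u|\,]\le2[\psi^2u]^{1/2}\,[(\sqrt f-\sqrt u)^2]^{1/2}+\max|\psi|\,[(\sqrt f-\sqrt u)^2].\label{eq:CS}
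\end{gather}
The second follows from $f-u=2\sqrt u(\sqrt f-\sqrt u)+(\sqrt f-\sqrt u)^2$ and holds for $[\,\cdot\,]_s$ as well.

Truncation errors must then be controlled relative to $F$. The next lemma makes this possible. Its second step adapts the gradient estimate of \cite{SZ}.

\begin{lem}\label{lem:tame}
We have $F>0$, and every derivative with respect to $(t,v)$ satisfies $|\partial^\alpha F|\le C_\alpha\jv^{N_\alpha}F$ on $[0,T]\times\R^3$, with new constants $C_\alpha,N_\alpha$.
\end{lem}
\begin{proof}
In non-divergence form, \eqref{eq:landau} reads $\partial_tF=a:\nabla^2F+cF$ with $a=A*F\ge0$ and $c=2\pi F\ge0$. By interpolation all derivatives of $F$ have Gaussian decay. So $a$ and $c$ are bounded with all their derivatives.

\textit{Step 1: lower bounds.} By \eqref{eq:data}, $F_0\ge\exp(-C\jv^N)$. For large $\lambda$ the function $\exp(-C\exp(\lambda t)\jv^N)$ is a subsolution of $\partial_t-a:\nabla^2$, while $F$ is a supersolution. Both vanish at infinity, so $F\ge\exp(-C\jv^N)$ on $[0,T]$ with a larger $C$. In particular, for unit vectors $\xi$,
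\[
\xi^Ta\,\xi\ge\frac1C\int_{|z|\le1}\frac{|(v-z)\times\xi|^2}{|v-z|^3}\,dz\ge\frac1C\jv^{-3}.
\]
We fix $v_0$, work in the ball $|v-v_0|\le1$, and write $K$ for any bound of the form $C\langle v_0\rangle^N$.

\textit{Step 2: the gradient.} Let $\varphi=1+\log(\|F\|_\infty/F)$, so that $1\le\varphi\le K$. Write $|\xi|_a^2=\xi^Ta\xi$, and put $G=|\nabla\varphi|_a^2$ and $\Lop=\partial_t-a:\nabla^2+2(a\nabla\varphi)\cdot\nabla$. With subscripts for derivatives and summation over repeated indices,
\begin{gather*}
\Lop\varphi=G-c,\qquad \Lop\varphi_l=a^{ij}_l(\varphi_{ij}-\varphi_i\varphi_j)-c_l,\\
\Lop G=(\Lop a^{lr})\varphi_l\varphi_r+2a^{lr}\varphi_r\Lop\varphi_l-4a^{ij}a_i^{lr}\varphi_{jl}\varphi_r-2a^{ij}a^{lr}\varphi_{il}\varphi_{jr}.
\end{gather*}
The parts of the first two terms of $\Lop G$ that are cubic in $\nabla\varphi$ cancel. By Step 1,
\[
\Lop G\le C|\nabla\varphi|\bigl(|\nabla^2\varphi|+|\nabla\varphi|+1\bigr)-K^{-1}|\nabla^2\varphi|^2\le K(G+1).
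\]
Let $0\le\zeta\le1$ be a smooth cutoff for the ball with $\zeta(v_0)=1$, and consider a maximum point of $Z=\zeta^2G/\varphi$. If $t=0$ or $G\le1$ there, then $Z\le K$. Otherwise $\nabla\log Z=0$ and $\Lop\log Z\ge0$ at this point. The first relation gives
\[
|\nabla\log G|_a^2\le G/\varphi^2+C\sqrt G/\zeta+C/\zeta^2 .
\]
Since $\Lop\log X=\Lop X/X+|\nabla\log X|_a^2$, the second then gives
\[
0\le K+C/\zeta^2+C\sqrt G/\zeta-G/\varphi .
\]
Multiplying by $\zeta^2\varphi$ we find $\zeta^2G\le K$. Thus $Z\le K$ in all cases, and $|\nabla\log F(t,v_0)|\le K$ for all $t$ and $v_0$.

\textit{Step 3: higher derivatives.} By Step 2 there is $\varrho=1/K$ such that each $F(t,\cdot)$ varies by at most a factor 2 on $|v-v_0|\le\varrho$. Let $C_1\ge2\sup\operatorname{tr}a$. For $t\ge t_1$ we compare $F$ on this ball with the subsolution
\[
\tfrac12F(t_1,v_0)\Bigl(1-\frac{|v-v_0|^2+C_1(t-t_1)}{\varrho^2}\Bigr).
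\]
This yields $F(t_1,v_0)\le4F(t_0,v_0)$ for $0\le t_0-t_1\le\varrho^2/(2C_1)$. Hence $F\le8F(t_0,v_0)$ on the corresponding backward cylinder, cut off at $t=0$.

We substitute $v=v_0+\varrho_1a(t_0,v_0)^{1/2}\tilde v$ and $t=t_0+\varrho_1^2\tilde t$, where $\varrho_1=1/K$ with a larger $K$. On the unit cylinder the new equation is uniformly parabolic, and its coefficients and their derivatives are bounded independently of $(t_0,v_0)$. The local Schauder estimates \cite[Ch.~IV, Thm.~10.1]{LSU} bound each derivative at the origin by a constant times the supremum of the solution, plus a $C^j$ norm of the initial value if the cylinder is cut off. By \eqref{eq:data} both are at most $KF(t_0,v_0)$. Undoing the substitution costs another factor $K$.
\end{proof}

\subsection{Stability of a single direction}
The operator $Q_e^h$ diffuses in one direction only, and it contains second differences of the marginal, which it does not smooth. Nevertheless it satisfies the following one-sided estimate.

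\begin{lem}\label{lem:stab}
Let $f,u>0$ and $W\ge1$ be grid functions and $P=\max W$. Assume $\ell P\le1/8$ and
\begin{equation}\label{eq:hyp}
|u(v')-u(v)|\le\ell W(v)u(v)\ \ (v\sim v'),\qquad|\Delta_eu|\le Wu,\qquad[W^2u]_s\le B
\end{equation}
on $\Omega_e$. Then, with $\Hrel=\Hrel(f|u)$ and a constant $C$ depending only on $B$,
\[
\mathcal S:=\Bigl[Q_e^h(f)\log\frac fu-Q_e^h(u)\Bigl(\frac fu-1\Bigr)\Bigr]\le C\bigl(\Hrel+Ph^{-2}\Hrel^2\bigr).
\]
\end{lem}
\begin{proof}
On a section $s$ let $g=[f]_s$, $\gamma=[u]_s\le B$, $x=f/g$, $y=u/\gamma$ and $q=x/y$. Put $\xi^2=[(\sqrt x-\sqrt y)^2]_s$. By \eqref{eq:hell},
\begin{equation}\label{eq:eta}
\eta:=\Bigl[f\log\frac fu-f+u\Bigr]_s=\Bigl(g\log\frac g\gamma-g+\gamma\Bigr)+g\,[x\log q]_s\ge(\sqrt g-\sqrt\gamma)^2+g\,\xi^2 .
\end{equation}
We call the section \textit{good} and set $\chi=1$ if $g\ge\gamma/2$. Otherwise it is \textit{bad} and $\chi=0$. From \eqref{eq:eta} we get
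\begin{equation}\label{eq:gb}
g\le2\gamma+2\eta\ \text{ always},\qquad\gamma\xi^2\le2\eta\ \text{ if good},\qquad\gamma\le12\eta\ \text{ if bad}.
\end{equation}
By \eqref{eq:Qe}, $r=Q_e^h(u)/u$ equals $\gamma\Delta_eu/u$ minus its mean with respect to $y$. Hence
\[
[r^2y]_s\le\gamma[W^2u]_s\le B^2,\qquad|r|\le2\gamma P .
\]
The first identity in \eqref{eq:sbp} shows
\[
\mathcal S=\frac h{|e|}\sum_s\Bigl([Q_e^h(f)\log q]_s-\frac g\gamma[Q_e^h(u)(q-1)]_s\Bigr).
\]
We write $g/\gamma=\chi+(g/\gamma-\chi)$ and use the second identity in \eqref{eq:sbp}. With $\kappa=gg'$, $\tilde\kappa=\gamma\gamma'$ and $z=\log q'-\log q$, the result is
\[
\mathcal S=\frac h{|e|}\Bigl(\sum_sT_s+\ell^{-2}\sideset{}{'}\sum_sE_s\Bigr),
\]
where
\begin{align*}
T_s&=-(g-\chi\gamma)\,[r(x-y)]_s,\\
E_s&=\bigl[-\kappa(x'-x)z+\tilde\kappa(y'-y)\bigl(\chi'(q'-1)-\chi(q-1)\bigr)\bigr]_s .
\end{align*}

\textit{The terms $T_s$.} On a good section, \eqref{eq:CS} gives $|T_s|\le|g-\gamma|(2B\xi+2\gamma P\xi^2)$. Here $|g-\gamma|\xi\le3\sqrt{\eta g}\,\xi\le3\eta$, and also $|g-\gamma|\le2\sqrt{B\eta}+\eta$. On a bad section $|T_s|\le4g\gamma P$. By \eqref{eq:gb}, in both cases
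\begin{equation}\label{eq:T}
|T_s|\le C(\eta+P^2\eta^2).
\end{equation}

\textit{A pointwise bound.} Let $\theta=u'/u-1$ and $\bar\theta=[\theta y]_s=\gamma'/\gamma-1$. Then $|\bar\theta|\le1/8$, and $b:=y'/y-1=(\theta-\bar\theta)/(1+\bar\theta)$ satisfies
\begin{equation}\label{eq:b}
|b|\le4\ell P\le\tfrac12,\qquad\gamma\,[b^2y]_s\le2B\ell^2 .
\end{equation}
Let $\Lambda$ be the logarithmic mean of $q$ and $q'$, so that $q'-q=\Lambda z$. It lies between $q$ and $q'$, whence $q'=\Lambda(1+\vartheta z)$ for some $\vartheta\in[0,1]$. Consequently
\[
x'-x=y(q'-q)+ybq'=y\Lambda\bigl((1+\vartheta b)z+b\bigr).
\]
Moreover $y\Lambda\le y(q+q')/2\le x+x'$. For every $\lambda\in\R$, Young's inequality now gives
\begin{equation}\label{eq:point}
\begin{split}
-\kappa(x'-x)z+\lambda(y'-y)(q'-q)&=-y\Lambda\bigl(\kappa(1+\vartheta b)z^2+(\kappa-\lambda)bz\bigr)\\
&\le\frac{(\kappa-\lambda)^2}{2\kappa}\,(x+x')\,b^2 .
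\end{split}
\end{equation}

\textit{The terms $E_s$.} Put $\bar\eta=\eta+\eta'$. If both sections are good, then $\kappa\ge\tilde\kappa/4$, and by \eqref{eq:eta}
\[
\frac{(\kappa-\tilde\kappa)^2}{\kappa}\le9\bigl(\sqrt{gg'}-\sqrt{\gamma\gamma'}\bigr)^2\le C(\gamma\bar\eta+\bar\eta^2).
\]
From $x\le2y+2(\sqrt x-\sqrt y)^2$, the same bound for $x'$, \eqref{eq:gb} and \eqref{eq:b} we obtain
\[
\gamma\,[(x+x')b^2]_s\le C\ell^2(1+P^2\bar\eta),\qquad[(x+x')b^2]_s\le C\ell^2P^2 .
\]
So \eqref{eq:point} with $\lambda=\tilde\kappa$ yields $\ell^{-2}E_s\le C(\bar\eta+P^2\bar\eta^2)$.

If one of the two sections is bad, then $\gamma,\gamma',g,g'\le C\bar\eta$ by \eqref{eq:gb}. By \eqref{eq:point} with $\lambda=0$, the first part of $E_s$ is at most $C\ell^2P^2\bar\eta^2$. The second part is at most $\tilde\kappa\max|b|\,[y(q+q'+2)]_s\le C\ell P\bar\eta^2$.

We add these bounds and \eqref{eq:T}. Since $P^2\le P/\ell$,
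\[
\mathcal S\le C\frac h{|e|}\sum_s\Bigl(\eta+\frac P\ell\,\eta^2\Bigr).
\]
The claim follows from $\sum_s\eta\le|e|\Hrel/h$ and $\ell=h|e|$.
\end{proof}

\subsection{The error estimate}
\begin{thm}\label{thm:conv}
Fix $0<\varepsilon\le1/2$, $\nu\in\mathbb N$ and $C_0>0$. Consider MPL schemes with $|\log h|\le L\le2|\log h|$ and $f^0=F_0|_\Omega$, and let $k=\max_ek_e$. Suppose that
\begin{subequations}\label{eq:order}
\begin{align}
&|e|\le C_0h^{-\varepsilon/2}\quad\text{for all }e\in\E,\label{eq:o1}\\
&\Bigl|\sum_{e\in\E}w_e\psi(e/|e|)-\int\psi\,d\mu\Bigr|\le C_0h^2\|\psi\|_{C^\nu(S^2)}\quad\text{for all }\psi\in C^\nu(S^2),\label{eq:o2}\\
&\Delta t^2+k\le C_0h^{1+\varepsilon}.\label{eq:o3}
\end{align}
\end{subequations}
Then for every $p\ge0$ there are $C,h_0>0$ such that, for $h\le h_0$ and $t^n=n\Delta t\le T$,
\[
\bigl[\jv^p\,|f^n-F(t^n)|\bigr]\le C\delta,\qquad\delta=\Delta t^2+k+h^{2-\varepsilon}.
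\]
\end{thm}
\begin{proof}
We have $\delta\le Ch^{1+\varepsilon}$ and $\ell^2\le C\delta$. In particular $\delta$, $\ell$ and $\Delta t$ tend to zero faster than any power of $1/L$. The substeps divide $[t^n,t^{n+1}]$ into consecutive intervals of lengths $k_e$. Let $\omega(t)$ be the unit direction in use at time $t$. This function is symmetric about the midpoint of $[t^n,t^{n+1}]$, and it equals $e/|e|$ for a total time $w_e\Delta t$.

\textit{Step 1: a comparison function.} Let $F^*(v)=\max_{t^n\le t\le t^{n+1}}F(t,v)$. We write $\psi=\O_F(\lambda)$ if every velocity derivative satisfies $|\partial^\alpha\psi|\le C_\alpha\lambda\jv^{N_\alpha}F^*$ on $\R^3$. By Lemma~\ref{lem:tame}, $F$ and its time derivatives are $\O_F(1)$ on $[t^n,t^{n+1}]$.

If $\psi_1=\O_F(1)$, then all derivatives of $\psi_1$ have Gaussian decay. Parametrizing $\omega^\perp$ by a rotation, we see that all derivatives of $R_\omega\psi_1(v)$ in $(\omega,v)$ grow at most polynomially in $v$. So if also $\psi_2=\O_F(1)$, then $Q_\omega(\psi_1,\psi_2)$ and its derivatives in $\omega$ are $\O_F(1)$. For $\bar Q=\sum_ew_eQ_{e/|e|}$, Lemma~\ref{lem:radon} and \eqref{eq:o2} give
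\begin{equation}\label{eq:ang}
\bar Q(\psi_1,\psi_2)-Q(\psi_1,\psi_2)=\O_F(h^2).
\end{equation}

Let $F^n=F(t^n)$ and $V=F^n+V_1+V_2$, where $V_1(t^n)=V_2(t^n)=0$ and
\[
\partial_tV_1=Q_{\omega(t)}(F^n,F^n),\qquad\partial_tV_2=Q_{\omega(t)}(V_1,F^n)+Q_{\omega(t)}(F^n,V_1).
\]
Then $\partial_tV=Q_{\omega(t)}(V,V)+\O_F(\Delta t^2)$. The value $V_2(t^{n+1})$ is an integral over a triangle in $[t^n,t^{n+1}]^2$. By the symmetry of $\omega(t)$ it is half of the integral over the square. With $X=\bar Q(F^n,F^n)$ we thus have
\[
V(t^{n+1})=F^n+\Delta t\,X+\frac{\Delta t^2}2\bigl(\bar Q(X,F^n)+\bar Q(F^n,X)\bigr).
\]
Taylor's formula for $F$ and \eqref{eq:ang} show $F^{n+1}-V(t^{n+1})=\O_F(\Delta t^3+\Delta t\,h^2)$. We define
\[
U(t)=V(t)+\frac{t-t^n}{\Delta t}\bigl(F^{n+1}-V(t^{n+1})\bigr).
\]
This function is continuous in time and equals $F$ at all time levels. It satisfies $U=\O_F(1)$, $\partial_tU=\O_F(1)$ and $\partial_tU=Q_{\omega(t)}(U,U)+\O_F(\delta)$. If $t$ lies in a substep with direction $e$ that starts at $\tau$, then $t-\tau\le k$, and therefore
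\begin{equation}\label{eq:U}
U(t)-U(\tau)=(t-\tau)\bigl(Q_\omega(U(t),U(t))+\O_F(\delta)\bigr).
\end{equation}

By Lemma~\ref{lem:tame}, on $[-L,L]^3$ the function $\log F$ changes by $o(1)$ over distances $\ell$ and times $\Delta t$. Since $U=F^n+\O_F(\Delta t)$, we have $U\ge F^*/4$ on $\Omega$ for small $h$. We compare the scheme with the grid function
\[
u(t)=U(t)|_\Omega+h^5 .
\]

\textit{Step 2: consistency in velocity.} For $|v|\ge L/4$, Gaussian factors are smaller than any power of $h$. The points of $h\Z^3$ in the plane of a section form a translate of $h(\Z^3\cap e^\perp)$. The Voronoi cells of this lattice are centrally symmetric and have area $h^2|e|$. Their radius is at most $\ell$, since the lattice contains the vectors $h\,e\times e_i$, two of which are independent. The midpoint rule on these cells gives, for $\psi=\O_F(1)$,
\begin{equation}\label{eq:mid}
[\psi]_s=R_\omega\psi(v)+\O(\ell^2),\qquad v\in\Omega_e^s .
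\end{equation}
Here the omitted lattice points have norm at least $L/2$ and are negligible. In the same way $[\jv^NF^*]_s\le C$ and $[1]_s\le CL^2$.

On a section with two neighbors, Taylor's formula gives $|\Delta_eu-\partial_\omega^2U|\le C\ell^2\jv^NF^*$. With \eqref{eq:mid} we get $[u]_s=R_\omega U+\O(\ell^2)$ and $[\Delta_eu]_s=R_\omega\partial_\omega^2U+\O(\ell^2)$. Then \eqref{eq:Qe} shows
\begin{equation}\label{eq:cons}
|Q_e^h(u)-Q_\omega(U,U)|\le C\ell^2\jv^NF^*+Ch^5 .
\end{equation}
A section with fewer neighbors has $|s|\ge L/2-\ell$. There $\Delta_eu=\Delta_eU$, $Q_e^h(u)$ and $Q_\omega(U,U)$ are all $\O(h^5)$. Outside $\Omega_e$ we have $Q_e^h(u)=0$ and $Q_\omega(U,U)=\O(h^5)$. So \eqref{eq:cons} holds on all of $\Omega$.

The same bounds, the mean value theorem and $u\ge F^*/4+h^5$ show that $u$ satisfies \eqref{eq:hyp} with $W=C\jv^N$ and $B=C$. Here $P\le CL^N$, so $\ell P\le1/8$ for small $h$. By \eqref{eq:U} and \eqref{eq:cons},
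\begin{equation}\label{eq:res}
u(t)-u(\tau)=(t-\tau)\bigl(Q_e^h(u(t))+\rho\,u(t)\bigr),\qquad|\rho|\le C\delta\jv^N+Ch^5/u(t).
\end{equation}
In particular $\max|\rho|\le C$ and $[\rho^2u]\le C\delta^2+Ch^5L^3\le C\delta^2$.

\textit{Step 3: propagation of the error.} Within the substep we set $f(t)=S_e^{t-\tau}f(\tau)$. Then $f(t^n)=f^n$, and $\Hrel(t)=\Hrel(f(t)|u(t))$ is continuous with $\Hrel(0)\le[h^5]\le\delta^2$. The relative entropy is jointly convex, with partial derivatives $\log(f/u)$ and $1-f/u$. Using its tangent at time $t$, together with \eqref{eq:BE} and \eqref{eq:res}, we obtain
\[
\Hrel(t)-\Hrel(\tau)\le(t-\tau)\bigl(\mathcal S-[\rho(f-u)]\bigr),
\]
where the right-hand side is evaluated at time $t$. By \eqref{eq:hell} and \eqref{eq:CS}, $|[\rho(f-u)]|\le C(\Hrel+\delta^2)$. As long as $P\Hrel\le h^2$, Lemma~\ref{lem:stab} therefore gives
\[
\Hrel(t)-\Hrel(\tau)\le C(t-\tau)\bigl(\Hrel(t)+\delta^2\bigr).
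\]
Since $Ck\le1/2$ for small $h$, it follows that $\Hrel(t)+\delta^2\le2\exp(2Ct)\delta^2$. But $P\delta^2=o(h^2)$. By continuity, $P\Hrel$ never reaches $h^2$, and $\Hrel(t^n)\le C\delta^2$ for all $t^n\le T$. Finally, \eqref{eq:CS} with $\psi=\jv^p$ gives
\[
\bigl[\jv^p|f^n-F(t^n)|\bigr]\le C\delta+CL^p\delta^2+CL^{p+3}h^5\le C\delta.\qedhere
\]
\end{proof}

\subsection{Two families of MPL schemes}
It remains to satisfy \eqref{eq:o1} and \eqref{eq:o2} with positive weights and few directions. We use the following result of \cite{MNW}. There is $c_*>0$ such that every finite subset of $S^2$ with covering radius at most $c_*/d$ carries non-negative weights which integrate all polynomials of degree at most $d$ exactly.

\begin{thm}\label{thm:families}
Let $0<\varepsilon\le1/2$. There are sets $\E\supset\E_0$ of $\O(h^{-\varepsilon})$ directions and positive weights for which the following holds, with $L$, $f^0$ and the error norm of Theorem~\ref{thm:conv}.
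\begin{enumerate}
\item For $m=1$ and $\Delta t\le h$, the error is $\O(h^\varepsilon\Delta t+h^{2-\varepsilon})$. A time step costs $\O(h^{-\varepsilon}|\Omega|)$ operations.
\item For $m\ge1/\Delta t$ and $\Delta t\le h^{(1+\varepsilon)/2}$, the error is $\O(\Delta t^2+h^{2-\varepsilon})$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $d=\lceil h^{-\varepsilon/2}\rceil$. Rounding $\lambda\omega$ to a nearest integer vector changes its direction by $\O(1/\lambda)$. So the points $e/|e|$ with $|e|\le Cd$ have covering radius at most $c_*/d$ and carry a non-negative rule for $\mu$ that is exact for degree $d$. By Carath\'eodory's theorem, $(d+1)^2$ nodes suffice. By Jackson's theorem the error of this rule is at most $Cd^{-\nu}\|\psi\|_{C^\nu}$, and we take $\nu\ge4/\varepsilon$.

Let $j=\lfloor d/2\rfloor$, and let $\mathcal K$ be the reproducing kernel in $L^2(\mu)$ of the polynomials of degree at most $j$. Then $\mathcal K(\omega,\omega)=\int\mathcal K(\omega,\cdot)^2d\mu=(j+1)^2$. Applying the rule to $\mathcal K(\omega,\cdot)^2$, with $\omega$ a node, bounds the weight of that node by $(j+1)^{-2}\le4h^\varepsilon$.

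We discard nodes of weight zero, multiply the weights by $1-h^2$, and add the weight $h^2/5$ to each direction of $\E_0$. Then \eqref{eq:o1} and \eqref{eq:o2} hold, and $k\le Ch^\varepsilon\Delta t/m$. In both cases \eqref{eq:o3} is satisfied, and Theorem~\ref{thm:conv} gives the error bounds. For $m=1$ a time step consists of $2J$ substeps.
\end{proof}

\begin{rem}
In the second family the $m$ substeps need not be carried out one by one. If $m$ is a power of two, $\mbfM^{-m}$ is obtained from $\mbfM^{-1}$ by $\log_2m$ squarings, once for all lines of a chain of sections.
\end{rem}

\section{Summary and Outlook}
We have applied the modified Patankar weighting to the directional parts of the Landau--Coulomb operator. Each substep preserves the marginal from which its matrix is built. Tridiagonal linear solves therefore give positivity, conservation of mass, momentum and energy, and the H-theorem for every step size. The schemes converge to smooth solutions on any finite time interval, with order $2-\varepsilon$ in velocity and, for $m\ge1/\Delta t$, order two in time.

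Theorem~\ref{thm:structure} is unconditional, whereas the error estimate needs \eqref{eq:o3}. This condition admits substeps of length almost $h$ and time steps of length almost $h^{1/2}$. We do not know whether it can be removed. We have not carried out numerical experiments.

The proofs of Lemmas~\ref{lem:pos} and \ref{lem:marg} and of the entropy inequality remain valid if transfers along a whole line are allowed and $\ell^{-2}$ is replaced by a non-negative coefficient that is symmetric in $(s,s')$ and depends on $f$ only through $g$. The directional parts of the hard-sphere Boltzmann operator and of the Lenard--Balescu operator have this form. An error analysis for these equations is left open.

\end{document}
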